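\documentclass[3p,sort&compress,nopreprintline]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Finite Subtrees and Power-Free Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square-free word may have only finitely many square-free extensions to the right. Petrova and Shur conjectured that, for a ternary word of length $n$, the number of these extensions is then $O(\log n)$. We prove this conjecture. The best earlier estimate known to us, due to Shelton and Soni, bounds their length by $O(n^{3/2})$. Our bound holds for $\alpha$-power-free words for every $\alpha\geq 2$ over three or more letters, and for every $\alpha>7/3$ over two letters; it fails for binary words when $2<\alpha\leq 7/3$. The proof combines left simple extensions with a count of paths. We derive a logarithmic bound for two-sided extensions as well, and polynomial-time algorithms for all three versions of the extendability problem of Restivo and Salemi.
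\end{abstract}

\begin{keyword}
Square-free words, power-free words, prefix tree, extendability, forbidden words.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

At the beginning of the last century, A.\ Thue showed that squares can be avoided over three letters. One of his examples \cite{Thue} is the infinite word
$$\bv=012021012102012021020121\cdots$$
Not every square-free word is the beginning of an infinite one. For instance, any letter of $\{0,1,2\}$ appended to $0102010$ creates a square. The square-free words, ordered by the prefix relation, thus form an infinite tree with leaves and finite subtrees.

In 1985, Restivo and Salemi \cite{ReSa} posed five problems on the extension of power-free words. The first asks to decide whether a given word can be extended indefinitely to the right, to the left, or on both sides. Shelton and Soni \cite{ShSo} had proved that a ternary square-free word of length $n$ that can be extended by $Kn^{3/2}$ letters, for a suitable constant $K$, can be extended indefinitely. Backtracking procedures for the one-sided problem were later found for all integer exponents \cite{Cu,CuSh}; see the account in \cite{PS19}. These results leave open the true size of the region that has to be searched.

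Petrova and Shur showed that finite subtrees can be arbitrarily deep, both for binary cube-free words \cite{PS11} and for ternary square-free words \cite{PS12}. They conjectured a positive answer to the following question \cite{PS12,PS15}.

\begin{problem}\label{prob:main}
Let $u$ be a ternary square-free word of length $n$ that is a prefix of only finitely many square-free words. Is the number of these words $O(\log n)$?
\end{problem}

In support of the conjecture, they proved that a path without branching that starts at a word of length $n$ has length $O(\log n)$, again in both languages \cite{PS15,PS17}. To our knowledge, the bound of Shelton and Soni has remained the best one for the depth of a general finite subtree.

In this paper we answer Problem \ref{prob:main} in the affirmative (Theorem \ref{theor:main}). The result holds for $\alpha$-power-free words over $k$ letters whenever $k\geq 3$ and $\alpha\geq 2$, or $k=2$ and $\alpha>7/3$. In the other infinite languages with $\alpha\geq2$, finite subtrees can have linear depth (Proposition \ref{prop:small}), so this range is exact. We also show that a word that can be extended by $C\log n$ letters on both sides can be extended indefinitely on both sides (Theorem \ref{theor:two}). Hence, for rational exponents in our range, the three versions of the first problem of Restivo and Salemi are decidable in polynomial time.

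Our argument has parallels with the work of F\'edou and Fici \cite{FeFi} on the $C^\infty$-words related to the Kolakoski word. In the automaton built from minimal forbidden words \cite{CMR}, they identify a word with its \emph{left simple extensions}, those in which every added letter is forced. They then obtain a repeated factor by comparing the number of paths with the number of states. Here we try to leave a given word along certain infinite words, called \emph{exits}. A repetition that blocks an exit copies its beginning to an earlier position, where the same exit can be followed further. This plays the role of a weak edge of the automaton. For ternary squares it works because the beginning of the exit has a left simple extension containing a word that is forbidden in its tail. We then count: if all exits are blocked, they need more repetitions than a power-free word can hold.

Other ingredients also have precedents. Markers followed by Thue--Morse tails, and the word obtained by cutting at markers, appear in \cite{PS19}. Rukavicka \cite{Ru} uses a spare letter as a marker, together with the longest occurring prefix of a fixed infinite word; Lemma \ref{lem:spare} is a form of his construction. Lemma \ref{lem:repeats} is a standard kind of estimate, close to those of \cite{PS15,PS19}. The count in Section \ref{sec:cores} and its use on trees in Section \ref{sec:trees} are the new part of the argument.

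Section \ref{sec:background} contains the notation and two lemmas on repeated factors. Exits are constructed in Section \ref{sec:exits}, and the repetitions that block them are studied in Section \ref{sec:obstacles}. Section \ref{sec:cores} shows that short repetitions cannot block all the exits along a long path. The main results are proved in Section \ref{sec:trees}, and Section \ref{sec:conclusion} lists what remains open.

\section{Notation and background}\label{sec:background}

Let $\Sigma=\{0,1,\ldots,k-1\}$. Letters of a word are numbered from $0$, and $w[i..j)$ stands for $w[i]\cdots w[j-1]$. The \emph{positions} of a finite word $w$ are the integers $0,\ldots,|w|$. An \emph{interval} is a set of consecutive integers. The empty word is $\epsilon$, and logarithms are in base $2$.

An \emph{exponent} $\alpha$ is either a real number $\rho\geq 2$ or a symbol $\rho^+$, which is larger than $\rho$ and smaller than every real number above $\rho$. For $P\geq 1$ we set
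$$\ell(P)=\lceil \rho P\rceil \ \mbox{ if $\alpha=\rho$},\qquad \ell(P)=\lfloor \rho P\rfloor+1\ \mbox{ if $\alpha=\rho^+$}.$$
A \emph{forbidden power of period $P$} is a word of length $\ell(P)$ having period $P$. A finite or infinite word is \emph{$\alpha$-power-free}, or simply \emph{free}, if none of its factors is a forbidden power. Thus $\alpha=2$ gives the square-free words and $\alpha=2^+$ the overlap-free words. Except in Proposition \ref{prop:small}, we assume that
\begin{equation}\label{eq:range}
k\geq 3 \mbox{ and } \alpha\geq 2,\qquad\mbox{or}\qquad k=2 \mbox{ and } \alpha>7/3.
\end{equation}
We fix an integer $\beta>\rho$, so that $2P\leq \ell(P)\leq \beta P$. All constants depend only on $k$ and $\alpha$, unless they carry an index.

For a free word $u$, we denote by $\T(u)$ the tree of the finite free words having $u$ as a prefix. The word $u$ is \emph{right extendable} if $\T(u)$ is infinite; \emph{left extendable} words are defined symmetrically. It is \emph{two-sided extendable} if there are free words $sus'$ with $|s|=|s'|$ arbitrarily large.

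A word $x$ is \emph{dead} if it is not free but all its proper prefixes are free. It then ends with a forbidden power, and $\per(x)$ denotes the least period of a forbidden power that is a suffix of $x$. Adapting a term of \cite{FeFi}, we call $fy$ a \emph{left simple extension} of $y$ if $f$ is the only word of its length such that $fy$ is free.

We need two classical words \cite{Thue,Lo}. The Thue--Morse word $\bt=01101001\cdots$ is a fixed point of $\mu:0\mapsto01,\ 1\mapsto10$. It is overlap-free and avoids $00100$. The word $\bv$ is the fixed point of $0\mapsto012,\ 1\mapsto02,\ 2\mapsto1$. It is square-free and avoids $010$ and $212$. It also avoids $1021$, which could only arise as the image of $212$. Both words are recurrent and not ultimately periodic. So, in each of them, every factor is a prefix of infinitely many distinct suffixes.

The next two lemmas hold over any alphabet.

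\begin{lemma}\label{lem:spacing}
Let $z$ be a word without $\beta$-th powers, let $h\geq1$, and fix an occurrence in $z$ of a word $y$ of length $h$. There are at most $4\beta$ integers $P\in[4h,8h)$ such that $y$ also occurs $P$ positions earlier.
\end{lemma}

\begin{proof}
Two occurrences of $y$ at distance $\delta\leq h$ produce a factor of length $h+\delta$ and period $\delta$. Hence distinct occurrences are always at distance greater than $h/\beta$.
\end{proof}

\begin{definition}
A \emph{repeat} of a finite word $z$ is a pair $(P,I)$, where $P\geq1$ and $I$ is a maximal interval of indices $i\geq P$ such that $z[i]=z[i-P]$, with $|I|\geq P/2$. We call $P$ its \emph{period}. The repeat \emph{meets} a set if $I$ does.
\end{definition}

\begin{lemma}\label{lem:repeats}
Let $z$ be a finite word without $\beta$-th powers, $J$ an interval, $S$ a power of $2$, and $L\geq2$. The number of repeats of $z$ that meet $J$ and have period in $[S,L)$ is at most
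$$K\left(\log L+|J|/S\right),\qquad\mbox{where } K=32\beta.$$
\end{lemma}

\begin{proof}
We first show that at most $16\beta(1+|J|/S)$ repeats meeting $J$ have period in $[S,2S)$. For a given period, an index belongs to at most one repeat. This settles the case $S\leq2$.

Let $S=4h$. Each repeat to be counted contains an interval of $2h$ indices that meets $J$, and this interval contains a block $[ih,(i+1)h)$. At most $|J|/h+4$ blocks can arise in this way. By Lemma \ref{lem:spacing}, each block is contained in at most $4\beta$ of the repeats, which gives the bound.

Now add up the bounds for $S,2S,4S,\ldots$ At most $2\log L$ of these numbers are smaller than $L$.
\end{proof}

\section{Markers and exits}\label{sec:exits}

\begin{definition}\label{def:exit}
An \emph{exit system} consists of an integer $\gamma\geq1$, a non-empty set $\G\subseteq\Sigma^\gamma$ of \emph{markers} and, for every $g\in\G$, a word $f_g$ of length at most $\gamma$ and an infinite set $\W_g$ of free right-infinite words with prefix $g$, called \emph{exits}. The following conditions are required.
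\begin{enumerate}
\item[(E1)] No marker occurs in an exit at a position other than $0$.
\item[(E2)] Every free word of length $\gamma$ has a factor $f_g$, for some $g\in\G$.
\item[(E3)] Let $W\in\W_g$, and let $y$ be a free word ending with $f_g$. If $yW[0..d)$ is dead and $P=\per(yW[0..d))$, then $\ell(P)-P\geq d$. Moreover, if $|y|-P\geq|f_g|$, then $y[0..|y|-P)$ ends with $f_g$.
\end{enumerate}
\end{definition}

Informally, (E3) says that a repetition blocking an exit copies all the part of the exit that has been read.

\begin{remark}\label{rem:lcp}
For an exit $W$ and $P\geq1$, let $e_W(P)$ be the length of the longest common prefix of $W$ and $W[P]W[P+1]\cdots$. If $f_g=\epsilon$, then (E2) is trivial, and (E3) holds as soon as
$$e_W(P)\leq \ell(P)-2P\qquad\mbox{for all $P\geq1$.}$$
Indeed, $W$ is free, so the forbidden power in (E3) begins inside $y$. Then $W[0..d)$ has period $P$ or length at most $P$, and $d\leq P+e_W(P)$.
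\end{remark}

\begin{lemma}\label{lem:spare}
An exit system exists if $k\geq3$ and $\alpha>2$, or if $k\geq4$.
\end{lemma}

\begin{proof}
If $\alpha>2$, take the single marker $2$ and the exits $2\bh$, where $\bh$ is a suffix of $\bt$. If $\alpha=2$ and $k\geq4$, take the single marker $3$ and the exits $3\bh$, where $\bh$ is a suffix of $\bv$. Put $f_g=\epsilon$. The first letter of an exit $W$ is never repeated, so $W$ is free, (E1) holds, and $e_W(P)=0$. Remark \ref{rem:lcp} applies.
\end{proof}

\begin{lemma}\label{lem:binary}
An exit system exists if $k=2$ and $\alpha>7/3$.
\end{lemma}

\begin{proof}
Here $\ell(P)\geq 2P+\lfloor P/3\rfloor+1$. Take the single marker $g=1100100$, put $f_g=\epsilon$, and take the exits $W=1100\,\bh$, where $\bh$ is a suffix of $\bt$ beginning with $\bt[38..50)=100110100101$. Thus
$$W=1100100110100101\cdots$$
The word $00100$ occurs in $W$ only at position $2$. This gives (E1), and $e_W(P)\leq6$ for all $P$.

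Suppose that $W$ has a factor of period $P$ and length $\lfloor 7P/3\rfloor+1$, at position $s$. As $\bh$ is overlap-free, $s\leq3$, and $s=3$ implies $P\leq2$. If $s\leq2$, then the common prefix of the suffixes of $W$ at positions $s$ and $s+P$ has length at most $6$, since it cannot contain the occurrence of $00100$. So $P\leq4$. In all cases the factor lies in $W[0..13)=1100100110100$, which has no factor of exponent greater than $7/3$. Hence $W$ is free.

It remains to check that $e_W(P)\leq\lfloor P/3\rfloor+1$. This is clear for $P\geq15$. Among the positions $1,\ldots,14$, the word $11$ occurs only at position $7$, and $e_W(7)=3$. For the other positions, $e_W(P)\leq1$. Remark \ref{rem:lcp} concludes the proof.
\end{proof}

For ternary squares there is no spare letter, and Remark \ref{rem:lcp} is of no help because $\ell(P)=2P$. This is where left simple extensions are needed.

\begin{example}\label{ex:simple}
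Let $k=3$, $\alpha=2$ and $y=0201210201$. If four letters precede $y$ in a square-free word, they are $1201$. Going leftwards, the only other choices for these letters, apart from doubling a letter, create the squares
$$2020,\qquad 210201\,210201,\qquad 1010,\qquad 0201\,0201,$$
respectively. So $1201\,y$ is a left simple extension of $y$. It contains $010$, a minimal forbidden word of $\bv$. Any sufficiently deep copy of $y$ therefore brings with it a copy of $010$.
\end{example}

\begin{lemma}\label{lem:ternary}
An exit system exists if $k=3$ and $\alpha=2$.
\end{lemma}

\begin{proof}
Let $f=1201$ and $W=0201210201\,\bh$, where $\bh$ is any suffix of $\bv$ beginning with $\bv[3..17)=02101210201202$. Thus
\begin{equation}\label{eq:fW}
fW=1201\ 0201210201\ 02101210201202\cdots
\end{equation}
Let $\gamma=15$ and $g=W[0..15)=020121020102101$. The markers are the six words $\sigma(g)$, where $\sigma$ is a permutation of $\Sigma$. We put $f_{\sigma(g)}=\sigma(f)$, and $\W_{\sigma(g)}$ consists of the words $\sigma(W)$. By symmetry, it is enough to consider the exits $W$.

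\emph{The word $fW$ is square-free.} The word $1\bh$ begins with $1021$, which is not a factor of $\bv$. So a square in $1\bh$ would be a prefix of period at most $3$, and there is none. Hence a square in $fW$ begins at a position at most $12$. The word $010$ occurs in $fW$ exactly at positions $2$ and $12$, so the first half of the square cannot contain the second of these occurrences. The first half therefore ends within the first $14$ letters, and the square lies within the $28$ letters displayed in (\ref{eq:fW}). By inspection, they form a square-free word.

\emph{Condition (E1).} The last nine letters of $g$ contain $020$, $010$ and $101$. If their image under $\sigma$ occurred in $\bv$, the first two of these words would force $\sigma(0)=1$, and then $\sigma(101)$ would be $010$ or $212$. So no marker occurs in $W$ at a position $i\geq4$. Positions $1$ and $2$ are excluded because $g[0]=g[2]$, while $W[1]\neq W[3]$ and $W[2]\neq W[4]$. Position $3$ is excluded because $g[1]=g[7]$, while $W[4]\neq W[10]$.

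\emph{Condition (E2).} The words $\sigma(f)$ are all the words $abca$ with $\{a,b,c\}=\Sigma$. A square-free word avoiding them is determined by its first three letters, and is a prefix of $(abac)^\omega$ or of $(abcb)^\omega$. So its length is at most $7$.

\emph{Condition (E3).} Let $y$ be a square-free word ending with $f$, and let $yW[0..d)$ be dead, ending with a square of period $P$. Since $fW$ is square-free, this square begins before the suffix $f$ of $y$.

Let first $d\leq10$. We claim that $P\geq d+4$. Otherwise, the prefix of length $d+4$ of
$$F=fW[0..10)=12010201210201$$
has period $P$. Then $F[P]=1$, so $P\in\{3,7,9,13\}$. The value $3$ is excluded by $F[4]\neq F[1]$. For the other values, comparing $F$ with its shift gives $d+4\leq P+2$. The square thus begins at least two letters before $f$, and these two letters are $F[P-2..P)$, that is, $20$ or $12$. Then $y$ ends with $201201$ or $121201$, a contradiction. So each half of the square ends with $fW[0..d)$, and (E3) holds.

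Let now $d\geq11$, and suppose that $P<d$. The first half of the square then contains $fW[0]=12010$. Its factor $010$ is repeated $P$ positions later, so $P=10$. As $W[2]\neq W[12]$, we have $d\leq12$, and the square begins at least eight letters before $W$. Hence $y$ ends with $W[6..10)=0201$, whereas it ends with $1201$. This proves that $P\geq d$. In particular, $W[0..10)$ occurs in $y$ at position $|y|-P$, and Example \ref{ex:simple} gives the second part of (E3).
\end{proof}

The three lemmas cover the range (\ref{eq:range}). From now on an exit system is fixed, and we use only Definition \ref{def:exit}.

\section{Obstacles}\label{sec:obstacles}

Let $w$ be a finite free word, $p$ a position of $w$, and $W\in\W_g$. We say that $p$ is \emph{admissible} for $g$, or for $W$, if $w[0..p)$ ends with $f_g$.

If $w[0..p)W$ is free, we set $d_W(p)=\infty$. Otherwise, $d_W(p)$ is the integer $d\geq1$ such that $w[0..p)W[0..d)$ is dead, and $P_W(p)$ is the value of $\per$ on this dead word. If moreover $p$ is admissible, we call the pair $(p,P_W(p))$ the \emph{obstacle} to $W$ at $p$.

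The next lemma describes the step from $p$ to $p-P_W(p)$, which is our analogue of a weak edge.

\begin{lemma}\label{lem:step}
Let $(p,P)$ be the obstacle to $W$ at $p$. Put
$$d=d_W(p),\qquad x=w[0..p)W[0..d),\qquad q=p-P,\qquad t=p+d+P-\ell(P).$$
\begin{enumerate}
\item One has $P\leq t\leq\min(p,q+d)$, and $t$ is the least integer not smaller than $P$ such that $w[i]=w[i-P]$ for all $i\in[t,p)$.
\item One has $x[q..q+d)=W[0..d)$ and $d_W(q)>d$. If $q\geq\gamma$, then $q$ is admissible for $W$.
\item Let $d'=\min(d,P)$. Then $d'>d-\gamma$, and $W[0..d')$ occurs in $w[0..p)$ at position $q$.
\item The word $x$ is determined by $w$, $t$ and $P$. Given $x$, there are at most $\gamma$ possible values of $p$, over all exits.
\end{enumerate}
\end{lemma}

\begin{proof}
The forbidden power at the end of $x$ begins at position $t-P\geq0$, and $x[i]=x[i-P]$ for $t\leq i<p+d$. We have $t\leq p$ by (E3), and $t\leq q+d$ because $\ell(P)\geq2P$. If the equality also held for $i=t-1\geq P$, a proper prefix of $x$ would contain a forbidden power. This proves 1.

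Since $t\leq p$, we get $x[q..q+d)=W[0..d)$. So $w[0..q)W[0..d)$ is a proper prefix of $x$, hence free. Together with (E3), this proves 2.

If $P\leq d-\gamma$, the marker at the beginning of $W$ would occur again at position $P$, against (E1). Since $q+d'\leq p$, statement 3 follows from 2.

Finally, $x$ is obtained by continuing $w[0..t)$ with period $P$ for $\ell(P)-P$ letters. If $d\geq\gamma$, then $p$ is the position of the last marker in $x$, by (E1). There are only $\gamma-1$ other values of $d$.
\end{proof}

We call $t$ the \emph{origin} of the obstacle. By statement 1, it depends only on $w$ and $(p,P)$.

We now show that an exit can be followed for any prescribed number of letters from many positions, unless many obstacles have a large period.

\begin{lemma}\label{lem:density}
There are constants $C_1,C_2,\ldots$ with the following property. Let $w$ be a finite free word and $J$ an interval of positions of $w$, all at least $\gamma$. There is a marker $g$ such that, for every $W\in\W_g$, every $j\geq1$ and every $L\geq2$,
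$$|J|\leq C_j\,(\nu_j+\log L),$$
where $\nu_j$ is the number of admissible positions $p\in J$ such that $d_W(p)\geq j$ or $P_W(p)\geq L$.
\end{lemma}

\begin{proof}
By (E2), among any $\gamma+1$ consecutive positions there is one that is admissible for some marker. Choose the marker $g$ with the largest number of admissible positions in $J$. The inequality then holds for $j=1$ with $C_1=(\gamma+1)|\G|$.

Assume that it holds for $j$, and let $S$ be the least power of $2$ such that $S\geq\max(2j,2KC_j)$. The difference $\nu_j-\nu_{j+1}$ counts the admissible $p\in J$ with $d_W(p)=j$ and $P=P_W(p)<L$. We split them according to the size of $P$.

If $P\geq S$, the origin $t$ satisfies $p-t\geq P-j\geq P/2$. So $[t,p)$ is an initial part of a repeat of $w$ of period $P$, containing $p-1$. This repeat determines $t$ and $P$, hence $p$. By Lemma \ref{lem:repeats}, there are at most $K(\log L+|J|/S)$ such positions.

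If $P<S$, consider $q=p-P$. For at most $S$ positions $p$ we have $q\notin J$. For the others, $q$ is counted by $\nu_{j+1}$, by Lemma \ref{lem:step}(2), and each $q$ comes from at most $S$ positions $p$.

Therefore
$$\nu_j\leq (S+1)\nu_{j+1}+S+K\log L+K|J|/S.$$
Substitute this in the inequality for $j$, and use $KC_j/S\leq1/2$. We obtain the inequality for $j+1$, with $C_{j+1}=2C_j(S+K+1)$.
\end{proof}

\section{Cores}\label{sec:cores}

We choose some constants, in the following order.
\begin{itemize}
\item Let $K'=\gamma(K+7)$ and $M=K'+2\gamma+1$.
\item For each marker $g$, select $M$ distinct exits in $\W_g$. Let $r_0\geq\gamma$ be such that all the selected exits have distinct prefixes of length $r_0$, and put $r=r_0+\gamma$.
\item Let $R\geq2r$ be an even integer such that $R/2\geq C_r(M+\log 2R)$.
\end{itemize}

Throughout this section, $w$ is a finite free word, $Q\geq2$, and $J$ is an interval of positions of $w$.

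\begin{definition}
The interval $J$ is \emph{$Q$-blocked} if, for every selected exit $W$ and every $p\in J$ admissible for $W$, one has $d_W(p)<\infty$ and $P_W(p)<Q$.
\end{definition}

Our goal is to bound the length of a $Q$-blocked interval. We assume that $J$ is $Q$-blocked and, until the proof of Proposition \ref{prop:blocked}, that all its elements are at least $\gamma$. Only obstacles to selected exits at positions of $J$ are considered.

\begin{definition}
A \emph{core} is an occurrence in $w$ of a word $W[0..R)$, where $W$ is a selected exit. We identify a core with its starting position. For a position $p$, we denote by $c(p)$ the last core contained in $w[0..p)$, if there is one. An obstacle $(p,P)$ with origin $t$ is \emph{anchored} if $c(p)$ exists and $t\leq c(p)$.
\end{definition}

Thus an anchored obstacle copies the core $c(p)$. By (E1), two cores are at distance greater than $R-\gamma\geq R/2$.

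Group the positions of $J$ according to the value of $c(p)$, the positions where it is undefined forming one group. The groups are intervals, called \emph{zones}. Let $N$ be their number.

The point of the next lemma is that its constant does not depend on the number $M$ of selected exits.

\begin{lemma}\label{lem:upper}
There are at most $K'(N+\log Q)$ anchored obstacles.
\end{lemma}

\begin{proof}
Let $c_0<c_1<\cdots$ be all the cores of $w$. Let $X$ be the word whose letters are the words $X[j]=w[c_j..c_{j+1})$. It has no $\beta$-th power, because $w$ has none.

Take an anchored obstacle $(p,P)$, with the notation of Lemma \ref{lem:step}, and let $c(p)=c_b$. Since $w[t..p)=w[t-P..q)$, translation by $-P$ maps the cores contained in $[t,p)$ bijectively onto those contained in $[t-P,q)$. In particular, $c_b-P=c(q)$. Write $c(q)=c_a$ and $\pi=b-a$, so that $1\leq\pi\leq P<Q$. The index $b$ ranges over an interval of at most $N$ integers.

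By Lemma \ref{lem:step}(4), each pair $(t,P)$ corresponds to at most $\gamma$ obstacles. So it is enough to show that there are at most $7N+K(N+\log Q)$ such pairs.

The pair $(b,\pi)$ determines $P=c_b-c_{b-\pi}$. It also determines $t$, as the left end of the maximal interval containing $c_b$ on which $w[i]=w[i-P]$. Hence at most $7N$ pairs $(t,P)$ come from obstacles with $\pi\leq7$.

Let $\pi\geq8$. Consider a core $c_j$ with $a<j\leq b$ and $c_j<t$. It is not contained in $w[0..q)$, and $c_j<q+d$. So either it covers the index $q$, or $q<c_j<q+d$. At most two cores cover $q$. In the second case $c_j>q+d-\gamma$, by (E1) and Lemma \ref{lem:step}(2), and at most one core is of this kind. Consequently, the cores $c_{a+4},\ldots,c_b$ are contained in $[t,p)$, and
$$X[j]=X[j-\pi]\qquad\mbox{for } a+4\leq j<b.$$
These are $\pi-4\geq\pi/2$ indices, so they belong to a repeat $(\pi,[j_0,j_1))$ of $X$ containing $b-1$.

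This repeat determines $(t,P)$. Indeed, $c_j-c_{j-\pi}$ is constant for $j_0\leq j\leq j_1$, hence equal to $P$. We have $w[i]=w[i-P]$ on the interval $[c_{j_0},c_{j_1})$, which shares the index $c_b-1$ with $[t,p)$. So $t$ is the left end of the maximal interval with this property that contains $[c_{j_0},c_{j_1})$.

By Lemma \ref{lem:repeats}, applied to $X$ with $S=1$ and $L=Q$, there are at most $K(N+\log Q)$ such repeats.
\end{proof}

We turn to lower bounds. A selected exit $W$ \emph{touches} the core $c$ if some prefix of $W$ of length at least $r_0$ has an occurrence in $w$ that meets $[c,c+R)$.

\begin{lemma}\label{lem:touch}
\begin{enumerate}
\item At most $2\gamma$ selected exits touch a given core.
\item Let $(p,P)$ be the obstacle to $W$ at $p$, and let $c=c(p)$. If $d_W(p)\geq r$, $p-P<c+R$, and $W$ does not touch $c$, then the obstacle is anchored.
\end{enumerate}
\end{lemma}

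\begin{proof}
The starting position $s$ of an occurrence as above determines $W$, so we count these positions. If $s\geq c$, then (E1) gives $s=c$ or $c+R-\gamma<s<c+R$. This leaves $\gamma$ values. There are $\gamma-1$ values with $c-\gamma<s<c$. Finally, there is at most one value $s\leq c-\gamma$: if there were two, the first occurrence would contain the marker of the second. This proves 1.

With the notation of Lemma \ref{lem:step}, the word $W[0..d')$ occurs at position $q<c+R$, and $d'\geq r_0$. Since $W$ does not touch $c$, we have $q+d'\leq c<p$. Hence $d'<P$, so $d'=d$, and $t\leq q+d\leq c$.
\end{proof}

\begin{lemma}\label{lem:lower}
Every zone other than the first and the last carries at least $K'+1$ anchored obstacles.
\end{lemma}

\begin{proof}
Such a zone has the form $Z=[c+R,c'+R)$, where $c$ and $c'$ are consecutive cores. It contains $Z'=[c+R,c+3R/2)$. Apply Lemma \ref{lem:density} to $Z'$, with $j=r$ and $L=2R$. By the choice of $R$, there is a marker $g$ such that, for each of the $M$ selected exits $W\in\W_g$, at least $M$ admissible positions $p\in Z'$ satisfy $d_W(p)\geq r$ or $P_W(p)\geq2R$.

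Suppose that, for one of these exits, all these positions have $d=d_W(p)<r$. Then $P=P_W(p)\geq2R$, and the origin satisfies
$$t\leq p+d-P<c+3R/2+R/2-2R=c.$$
We have found $M$ anchored obstacles.

Otherwise, for each of the $M$ exits there is a least admissible $p\in Z$ with $d_W(p)\geq r$. Put $P=P_W(p)$. By Lemma \ref{lem:step}(2) and the minimality of $p$, we have $p-P\notin Z$, that is, $p-P<c+R$. By Lemma \ref{lem:touch}, the obstacle $(p,P)$ is anchored for at least $M-2\gamma=K'+1$ of the exits. These obstacles are distinct, because $W[0..r_0)$ occurs in $w$ at position $p-P$.
\end{proof}

\begin{proposition}\label{prop:blocked}
There is a constant $C_0\geq1$ such that every $Q$-blocked interval $J$ of positions of a finite free word satisfies $|J|\leq C_0\log^2Q$.
\end{proposition}

\begin{proof}
After discarding at most $\gamma$ positions, we may apply the previous lemmas. Lemmas \ref{lem:upper} and \ref{lem:lower} give
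$$(N-2)(K'+1)\leq K'(N+\log Q).$$
So $N=O(\log Q)$, and the total number of anchored obstacles is $O(\log Q)$.

It remains to show that each zone $Z$ has $O(\log Q)$ elements. Let $g$ be the marker given by Lemma \ref{lem:density} for $Z$. Since $M>2\gamma$, we can take a selected exit $W\in\W_g$ that does not touch the core $c$ of the zone; if the zone has no core, any selected exit in $\W_g$ will do. With $j=R+\gamma$ and $L=Q$ we get
$$|Z|\leq C_{R+\gamma}(\nu+\log Q),$$
where $\nu$ is the number of admissible $p\in Z$ with $d_W(p)\geq R+\gamma$.

For such a position, Lemma \ref{lem:step}(3) shows that $q=p-P_W(p)$ is a core contained in $w[0..p)$. Hence $c$ exists and $q\leq c$, and the obstacle is anchored by Lemma \ref{lem:touch}(2). Thus $\nu=O(\log Q)$.
\end{proof}

\section{Finite subtrees}\label{sec:trees}

For a word $u$, let $\lambda(u)$ be the length of the longest suffix of $u$ that has another occurrence in $u$, with $\lambda(\epsilon)=0$. Clearly $\lambda(u)\leq|u|$. The following theorem solves Problem \ref{prob:main}.

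\begin{theorem}\label{theor:main}
Let $k\geq3$ and $\alpha\geq2$, or $k=2$ and $\alpha>7/3$. There is a constant $C$ such that, for every $\alpha$-power-free word $u$ over $k$ letters, either $u$ is right extendable or
$$|\T(u)|\leq C\log(\lambda(u)+2)\leq C\log(|u|+2).$$
\end{theorem}

\begin{proof}
Fix a power of $2$, say $Q$, so large that the integer $m=\lfloor C_0\log^2Q\rfloor+1$ satisfies $Q\geq64\beta\gamma m$. Both $Q$ and $m\geq2$ are constants.

Suppose that $T=\T(u)$ is finite, and put $n=|u|$. The \emph{height} of a node is the largest distance from it to one of its descendants. Let $T'$ be the set of nodes of height at least $m$. Let $\Delta$ be the number of dead words $x$ with prefix $u$ such that $\per(x)\geq Q$. We estimate $\Delta$ in two ways.

\emph{Lower bound.} At least $|T'|/m$ nodes of $T'$ have the same length modulo $m$. From each of them choose a descending path with $m$ nodes. These paths are pairwise disjoint.

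The nodes of one path are the words $w[0..p)$, $p\in J$, for a free word $w$ and an interval $J$ of $m$ positions. No word $w[0..p)W$ is free, because $T$ is finite, and $J$ is not $Q$-blocked, by Proposition \ref{prop:blocked}. So some node of the path, followed by a prefix of an exit, is a dead word counted by $\Delta$. By Lemma \ref{lem:step}(4), a dead word arises in this way from at most $\gamma$ nodes. Hence
\begin{equation}\label{eq:low}
|T'|\leq\gamma m\Delta.
\end{equation}

\emph{Upper bound.} Let $h\geq Q/4\geq m$ be a power of $2$. Consider a dead word $x$ with prefix $u$ and $P=\per(x)\in[4h,8h)$. Let $y$ be the longest prefix of $x$ whose length has the form $n+ih$, $i\geq0$, and is at most $|x|-2h$. If there is no such prefix, let $y=u$. In both cases $y\in T$ and $|x|-|y|<3h$.

The equality $x[i]=x[i-P]$ holds for the last $P\geq4h$ indices of $x$. So the suffix of $y$ of length $h$ also occurs $P$ positions earlier. By Lemma \ref{lem:spacing}, there are at most $4\beta$ values of $P$ for a given $y$. The pair $(y,P)$ determines $x$, which is obtained by continuing $y$ with period $P$ until the word ceases to be free.

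The case $y=u$ requires $h\leq\lambda(u)$, so it occurs for at most $\log(\lambda(u)+2)$ values of $h$. If $y\neq u$, then $y$ has a descendant in $T$ at distance $2h-1$. The first $h$ nodes on the way to this descendant belong to $T'$. For fixed $h$, different words $y$ give disjoint sets of nodes, so there are at most $|T'|/h$ such words. Summing over $h$, we get
\begin{equation}\label{eq:up}
\Delta\leq4\beta\log(\lambda(u)+2)+32\beta\,|T'|/Q.
\end{equation}

By (\ref{eq:low}), (\ref{eq:up}) and the choice of $Q$,
$$|T'|\leq8\beta\gamma m\log(\lambda(u)+2).$$
The nodes outside $T'$ form at most $k|T'|+1$ trees of height less than $m$, each with at most $k^m$ nodes. The theorem follows.
\end{proof}

In particular, a free word of length $n$ that can be extended by $C\log(n+2)$ letters is right extendable. The sharper form with $\lambda(u)$ gives the same statement for extensions on both sides.

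\begin{theorem}\label{theor:two}
Under the same hypotheses, there is a constant $C'$ with the following property. If $sus'$ is $\alpha$-power-free and $|s|,|s'|\geq C'\log(|u|+2)$, then $u$ is two-sided extendable.
\end{theorem}

\begin{proof}
Choose an integer $m_0$ such that $a+m_0\geq C_0\log^2(2a+m_0+2)$ for all $a\geq0$. Choose $C'$ so large that, for all $n\geq0$, the integer $j=\lceil C'\log(n+2)\rceil$ satisfies
\begin{equation}\label{eq:j}
j\geq C\log\big(2(n+j)+m_0+\gamma+2\big).
\end{equation}
Let $n=|u|$. We may assume that $|s|=|s'|=j$, and we put $a=n+j$.

The tree $\T(su)$ has more than $j$ nodes, so it is infinite by Theorem \ref{theor:main} and (\ref{eq:j}). Take $w\in\T(su)$ of length $2a+m_0$, and let $Q=|w|+2$. The interval $[a,|w|]$ is not $Q$-blocked, by Proposition \ref{prop:blocked}. On the other hand, every obstacle $(p,P)$ satisfies $P\leq p<Q$. So there are a position $p\geq a$ and an exit $W$ such that $w[0..p)W$ is free. Write $w[0..p)=sus''$.

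For $i\geq\gamma$, let $y_i=us''W[0..i)$. By (E1), the prefix $us''W[0..\gamma)$ has no other occurrence in $y_i$. Hence the reversal of $y_i$ has $\lambda<2a+m_0+\gamma$. As $sy_i$ is free, the tree of this reversal has more than $j$ nodes. By Theorem \ref{theor:main} and (\ref{eq:j}), it is infinite. So every $y_i$ is left extendable, and $u$ is two-sided extendable.
\end{proof}

\begin{corollary}\label{cor:algo}
Fix $k$ and $\alpha$ as in (\ref{eq:range}), with $\rho$ rational. Given an $\alpha$-power-free word of length $n$, one can decide in time $O(n\log n)$ whether it is right extendable, or left extendable, and in polynomial time whether it is two-sided extendable.
\end{corollary}

\begin{proof}
Explore $\T(u)$ until it is exhausted or more than $C\log(n+2)$ nodes have been found. This takes $O(\log n)$ tests for a forbidden suffix. Each test takes linear time, since the lengths of the longest suffixes of each period can be computed in linear time \cite[Chapter 1]{Gu}. Left extendability is symmetric. For two-sided extendability, test the polynomially many pairs $s,s'$ of length $\lceil C'\log(n+2)\rceil$.
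\end{proof}

We close the section by showing that the condition $\alpha>7/3$ is necessary over two letters. We use the following theorem of Karhum\"aki and Shallit \cite{KaSh}: every binary $\frac73$-power-free word has the form $x'\mu(y)x''$, where $x',x''\in\{\epsilon,0,1,00,11\}$ and $y$ is $\frac73$-power-free.

\begin{proposition}\label{prop:small}
Let $k=2$ and $2<\alpha\leq7/3$. There are arbitrarily long $\alpha$-power-free words $u$ that are not right extendable but can be extended by $|u|/11$ letters.
\end{proposition}

\begin{proof}
Let $u_0=100100$ and $u_j=\mu^j(10010)\mu^{j-1}(0)$ for $j\geq1$. The word $u_j\mu^{j-1}(1)=\mu^j(u_0)$ is overlap-free, since $\mu$ preserves overlap-freeness \cite{Lo}. So $u_j$ can be extended by $2^{j-1}=|u_j|/11$ letters.

Let $j\geq1$, and let $x'\mu(y)x''$ be a long $\frac73$-power-free word with prefix $u_j$, factorized as above. It begins with $1001$, which forces $x'=\epsilon$, and then $y$ begins with $u_{j-1}$. So, if $u_j$ has arbitrarily long $\frac73$-power-free extensions, the same is true of $u_{j-1}$. But neither $u_00$ nor $u_01$ is $\frac73$-power-free. Hence no $u_j$ is right extendable.
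\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that finite subtrees have logarithmic size in the tree of ternary square-free words, and we have determined all the infinite power-free languages of exponent at least $2$ for which this is true. The particular language enters the proof only through the exit systems of Section \ref{sec:exits}, whose finite verifications can be done by hand.

The constants are effective, but they grow very fast in Lemma \ref{lem:density}, and the resulting value of $C$ is of no practical use. It would be interesting to have a realistic value for ternary squares. The examples of \cite{PS11,PS12} show, for the two languages studied there, that the bound cannot be replaced by a constant. We have not proved a matching lower bound for every pair $(k,\alpha)$.

Exponents smaller than $2$ are not covered. For them, the two copies of a repeated factor can be far apart, so that a blocking repetition need not copy the marker. We do not know whether Theorem \ref{theor:main} holds for the threshold languages over three or more letters.

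\begin{thebibliography}{99}

\bibitem{CMR} M.~Crochemore, F.~Mignosi, A.~Restivo. Automata and forbidden words. \emph{Inform. Process. Lett.} 67 (1998), 111--117.

\bibitem{Cu} J.~D. Currie. On the structure and extendibility of $k$-power free words. \emph{European J. Combin.} 16 (1995), 111--124.

\bibitem{CuSh} J.~D. Currie, R.~O. Shelton. The set of $k$-power free words over $\Sigma$ is empty or perfect. \emph{European J. Combin.} 24 (2003), 573--580.

\bibitem{FeFi} J.-M. F\'edou, G.~Fici. Automata and differentiable words. \emph{Theoret. Comput. Sci.} 443 (2012), 46--62. arXiv:1102.0913.

\bibitem{Gu} D.~Gusfield. \emph{Algorithms on Strings, Trees, and Sequences}. Cambridge University Press, 1997.

\bibitem{KaSh} J.~Karhum\"aki, J.~Shallit. Polynomial versus exponential growth in repetition-free binary words. \emph{J. Combin. Theory Ser. A} 105 (2004), 335--347.

\bibitem{Lo} M.~Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.

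\bibitem{PS11} E.~A. Petrova, A.~M. Shur. Constructing premaximal binary cube-free words of any level. In \emph{WORDS 2011}, EPTCS 63, 168--178.

\bibitem{PS12} E.~A. Petrova, A.~M. Shur. Constructing premaximal ternary square-free words of any level. In \emph{MFCS 2012}, LNCS 7464, Springer, 2012.

\bibitem{PS15} E.~A. Petrova, A.~M. Shur. On the tree of ternary square-free words. In \emph{WORDS 2015}, LNCS 9304, Springer, 2015.

\bibitem{PS17} E.~A. Petrova, A.~M. Shur. On the tree of binary cube-free words. In \emph{DLT 2017}, LNCS 10396, Springer, 2017.

\bibitem{PS19} E.~A. Petrova, A.~M. Shur. Transition property for cube-free words. arXiv:1812.11119.

\bibitem{ReSa} A.~Restivo, S.~Salemi. Some decision results on nonrepetitive words. In \emph{Combinatorial Algorithms on Words}, Springer, 1985, 289--295.

\bibitem{Ru} J.~Rukavicka. Transition property for $\alpha$-power free languages with $\alpha\geq2$ and $k\geq3$ letters. arXiv:2001.02184.

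\bibitem{ShSo} R.~O. Shelton, R.~P. Soni. Aperiodic words on three symbols II, III. \emph{J. Reine Angew. Math.} 327 (1981), 1--11, and 330 (1982), 44--52.

\bibitem{Thue} A.~Thue. \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I Mat. Nat. Kl.} 1 (1912), 1--67.

\end{thebibliography}

\end{document}
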